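\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\let\eps=\varepsilon
\let\phi=\varphi
\let\rho=\varrho
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}

\begin{document}
\title[Tight Hamilton cycles in hypergraphs of linear codegree]{Tight Hamilton cycles in hypergraphs of linear codegree:\\ a characterisation and a local-to-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on tight Hamilton cycles in $k$-graphs whose positive codegrees are at least $\alpha n$, for arbitrary fixed $k\ge3$ and $\alpha>0$.

The first says that such a $k$-graph, if large and without isolated vertices, is Hamilton-connected provided that it stays connected, in a natural sense, after the deletion of any \emph{constant} number of vertices, and can be almost covered by $o(n)$ tight paths after the deletion of any $\alpha n$ vertices. No quasirandomness, absorption or divisibility hypothesis is needed. This characterises the $k$-graphs that stay Hamilton-connected when a small linear number of vertices is deleted.

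The second says that in this range Hamiltonicity passes from the links to the hypergraph: if every link graph stays Hamiltonian after the deletion of a constant number of vertices and of a subgraph of constant maximum degree, then the $k$-graph has a tight Hamilton cycle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. For graphs, this is one criterion among many; others are phrased in terms of connectivity, independent sets or toughness~\cite{BBHV,CE}. For hypergraphs, the theory initiated by Katona and Kierstead~\cite{KK} has dealt mostly with degrees and quasirandomness.

Let $H$ be a $k$-uniform hypergraph (a $k$-\emph{graph}) on a set $V$ of $n$ vertices. A \emph{tight path} is a sequence of distinct vertices in which any $k$ consecutive ones form an edge. A \emph{tight cycle} is a cyclic sequence with the same property. The \emph{codegree} of a $(k-1)$-set is the number of edges containing it, and $\delta_{k-1}(H)$ is the least codegree. The \emph{link} $L_S$ of a $(k-2)$-set $S$ is the graph whose edges are the pairs $xy$ with $S\cup\{x,y\}\in E(H)$, and whose vertices are those lying in such a pair.

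R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06,RRS08} proved that $\delta_{k-1}(H)\ge(1/2+o(1))n$ forces a tight Hamilton cycle. Lenz, Mubayi and Mycroft~\cite{LMM} began the study of how far quasirandomness lowers such thresholds. The weakest notion considered in this area asks that every $X\subseteq V$ span at least $d\binom{|X|}{k}-\rho n^k$ edges; $H$ is then called $(\rho,d)$-\emph{dense}. A much stronger notion asks that
\begin{equation}\label{eq:cherry}
\sum_{S}\big|\{(x,z)\in X_S\times Z_S: xz\in E(L_S)\}\big|\ \ge\ d\sum_S|X_S||Z_S|-\rho n^k
\end{equation}
for every choice of sets $X_S,Z_S\subseteq V$, where $S$ ranges over the $(k-2)$-sets; $H$ is then called $(\rho,d)$-\emph{cherry-dense}. Our starting point is a result of Aigner-Horev and Levy.

\begin{theorem}[\cite{AHL}]\label{thm:AHL}
For all $d,\alpha>0$ there is $\rho>0$ such that every sufficiently large $(\rho,d)$-cherry-dense $3$-graph $H$ with $\delta_2(H)\ge\alpha n$ has a tight Hamilton cycle.
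\end{theorem}

They conjectured that minimum vertex degree $\alpha n^2$ suffices. This was proved by Gan and Han~\cite{GH} and by Ara\'ujo, Piga and Schacht~\cite{APS}, and the latter authors recently extended it to every $k$~\cite{APS2}. For weaker notions of denseness the analogue of Theorem~\ref{thm:AHL} fails, and the resulting thresholds are studied in~\cite{APS,APS2,CHL,LWZ,Shu}. A typical obstruction~\cite{APS} is built from the monochromatic triangles of a random $2$-colouring of $K_n$; no tight path leads from one colour to the other. This raises the question of what, exactly, a hypergraph of small linear codegree needs in order to be Hamiltonian.

Two general criteria come closest to an answer. Ara\'ujo, Piga and Schacht~\cite[Theorem~3.2]{APS2} show, under an intermediate notion of denseness and a minimum degree condition, that it suffices for suitable $(k-1)$-tuples to be joined by a positive proportion of all possible short paths. Lang and Sanhueza-Matamala~\cite{LS22,LS} show that it suffices for connectivity, aperiodicity and perfect fractional matchings to be present, consistently, in almost all induced subgraphs of a fixed order; Zhang~\cite{Zhang} applies this to degree sequences of links. Both criteria require the connections to be dense, whereas Hamiltonicity may hinge on a bounded number of vertices.

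\subsection{Our results}

An \emph{ordered edge} is an ordering of the vertices of an edge. Let $\E(H)$ be the graph on the ordered edges of $H$ in which two of them are adjacent if they differ in exactly one position. It is connected precisely when any two ordered edges are joined by a tight walk whose number of entries is divisible by $k$. Such a walk may repeat vertices and may be arbitrarily long. We call $H$ $K$-\emph{cohesive} if $\E(H-F)$ is connected for every set $F$ of at most $K$ vertices.

We call $H$ \emph{Hamilton-connected} if it has a tight Hamilton cycle, and any two disjoint ordered edges are the first and the last edge of a tight Hamilton path. Our first main result is the following.

\begin{theorem}\label{thm:main}
For all $k\ge3$ and $\alpha>0$ there are $K$ and $n_0$ such that a $k$-graph $H$ on $n\ge n_0$ vertices is Hamilton-connected whenever it satisfies the following conditions.
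\begin{enumerate}[label=\textup{(H.\arabic*)}]
\item\label{H1} $H$ has no isolated vertex, and every codegree is either $0$ or at least $\alpha n$.
\item\label{H2} $H$ is $K$-cohesive.
\item\label{H3} For every set $A$ of at most $\alpha n$ vertices, all but at most $n/K$ vertices of $H-A$ can be covered by at most $n/K$ disjoint tight paths of $H-A$.
\end{enumerate}
\end{theorem}

All three conditions are necessary if $H$ is to stay Hamilton-connected after the deletion of any $\alpha n$ vertices. We thus obtain a characterisation, with no standing assumption on the hypergraphs.

\begin{corollary}\label{cor:char}
For a sequence of $k$-graphs $H_n$ of order $n$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some $\alpha>0$ and all large $n$, $H_n-A$ is Hamilton-connected whenever $|A|\le\alpha n$.
\item For some $\alpha>0$ and all large $n$, $H_n$ satisfies \ref{H1}, is $\alpha n$-cohesive, and satisfies \ref{H3} with $K=K(n)\to\infty$.
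\end{enumerate}
\end{corollary}

The weakest notion of denseness already implies \ref{H3}. So for every notion of quasirandomness, a lack of connectivity is the only obstruction to an analogue of Theorem~\ref{thm:AHL}.

\begin{corollary}\label{cor:dense}
For all $k\ge3$ and $d,\alpha>0$ there are $K$ and $\rho>0$ such that every sufficiently large $K$-cohesive $(\rho,d)$-dense $k$-graph satisfying \ref{H1} is Hamilton-connected.
\end{corollary}

Condition~\eqref{eq:cherry} is a statement about links. Our second main result shows that what matters is not that the links are quasirandom, but that they are Hamiltonian with a constant amount of room. Call a graph $K$-\emph{resilient} if it is Hamiltonian after the deletion of any set of at most $K$ vertices together with the edges of any subgraph of maximum degree at most $K$.

\begin{theorem}\label{thm:local}
For all $k\ge3$ and $\alpha>0$ there are $K$ and $n_0$ such that the following holds for $n\ge n_0$. If $H$ is an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge\alpha n$ and all its links are $K$-resilient, then $H$ is Hamilton-connected.
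\end{theorem}

Deletion of edges cannot be left out of the hypothesis, even if linearly many vertices may be deleted instead. Take the $3$-graph on $\Z_N\cup Y$, with $|Y|=N/10$, whose edges are the triples meeting $Y$ and the triples in $\Z_N$ with sum $0$ or $1$. Each link contains at most two paths covering its vertices outside $Y$, and each of its vertices in $Y$ is adjacent to all others. It therefore stays Hamiltonian after the deletion of any $N/100$ vertices. Along a tight path $x_1x_2\dots$ inside $\Z_N$ the sums alternate, which would force $x_7=x_1$. Such paths have at most six vertices, and so there is no tight Hamilton cycle.

We derive Theorem~\ref{thm:local} from a stronger statement. Recall that a \emph{fractional matching} gives non-negative weights to the edges, with total at most $1$ at each vertex; its \emph{size} is the sum of all weights.

\begin{theorem}\label{thm:links}
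For all $k\ge3$ and $\alpha>0$ there are $K$ and $n_0$ such that the following holds for $n\ge n_0$. Let $H$ be an $n$-vertex $k$-graph satisfying \ref{H1}. Suppose that for all but at most $n^{k-2}/K$ of the $(k-2)$-sets $S$,
\begin{enumerate}[label=\textup{(L.\arabic*)}]
\item\label{L1} $L_S$ has at least $(1-1/K)n$ vertices;
\item\label{L2} $L_S-F$ is connected and non-bipartite whenever $|F|\le K$;
\item\label{L3} $L_S$ has a fractional matching of size at least $(1/k+\alpha)n$ with all weights at most $1/K$.
\end{enumerate}
Then $H$ is Hamilton-connected.
\end{theorem}

The constant $1/k$ is optimal, as shown by the $k$-graph of all $k$-sets meeting a fixed set of $\lceil n/k\rceil-1$ vertices.

\begin{corollary}\label{cor:examples}
For all $k\ge3$ and $\alpha>0$ there is $K$ such that a sufficiently large $k$-graph $H$ with $\delta_{k-1}(H)\ge\alpha n$ is Hamilton-connected in each of the following cases.
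\begin{enumerate}[label=\textup{(\alph*)}]
\item Every link is $K$-connected and has independence number at most $n/K$.
\item Every link is regular and satisfies \ref{L2}.
\item Every link satisfies \ref{L2}, and $\delta_{k-1}(H)\ge(1/k+\alpha)n$.
\end{enumerate}
\end{corollary}

Case (a) applies when every link is $K$-tough, and when the connectivity of every link is at least $K$ times its independence number. It thus gives dense hypergraph analogues of the toughness theorem of~\cite{BBHV} and of the Chv\'atal--Erd\H{o}s theorem~\cite{CE}. Case (b) applies to dense designs. Theorem~\ref{thm:links} also contains Theorem~\ref{thm:AHL} and its extensions to vertex degrees and to all $k$; see \S\ref{sec:cherry}.

\medskip\noindent\textsc{Open problems.} Our proofs rely on linear codegrees throughout, and we have not optimised $K$.
\begin{itemize}
\item Can $K$ be taken independent of $\alpha$ in Theorem~\ref{thm:local}?
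\item Does that theorem hold with no codegree assumption?
\end{itemize}

\subsection{Our approach}

We use the absorbing method of~\cite{RRS06,RRS08}. In the terminology of~\cite{AHL} it rests on four pillars: a connecting lemma, an absorbing lemma, a path-cover lemma and a reservoir lemma. Our task is to build these from the weak hypotheses of Theorem~\ref{thm:main}.

An \emph{end} is a sequence of $k-1$ distinct vertices lying in a common edge. A \emph{walk} is an end, or a longer sequence in which any $k$ consecutive entries form an edge. A \emph{path} is a walk without repeated entries. Every walk has a \emph{first end} and a \emph{last end}. We denote concatenation by juxtaposition, and use two facts freely. If $XY$ and $YZ$ are walks and $Y$ has at least $k-1$ entries, then $XYZ$ is a walk. Replacing a subwalk by a walk with the same first and last ends produces a walk.

\begin{lemma}[Connecting lemma]\label{lem:connect}
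For every $\alpha>0$ there are $L$ and $K_0$ with the following property. Let $H$ satisfy \ref{H1} and \ref{H2} with $K\ge K_0$, let $|F|\le K/2$, and let $a,b$ be disjoint ends outside $F$. Then $H-F$ has a path on at most $L$ vertices with first end $a$ and last end $b$.
\end{lemma}

This lemma can be used only a bounded number of times, while \ref{H3} may produce linearly many paths. Define the \emph{density} of $D\subseteq V^s$ as $|D|/n^s$, and call a walk $X$ $\beta$-\emph{closable} if
\[
C(X):=\{g\in V^k: XgX\text{ is a walk}\}
\]
has density at least $\beta$. Note that $C(X)$ depends only on the ends of $X$. We show that, under \ref{H1} alone, any long path can be trimmed and extended to boundedly many closable paths, and that closable paths can be strung into boundedly many paths. The trimming and the connecting lemma both come from the \emph{return lemma} of \S\ref{sec:return}, which is the main new tool of the paper.

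A \emph{switch} is a pair $(P,P')$ of paths with the same first end and the same last end. For a map $\phi$ from $V$ to an abelian group, and a set or path $X$, we write $\phi(X)$ for the sum of $\phi$ over the vertices of $X$.

\begin{lemma}[Switching lemma]\label{lem:switch}
Let $H$ and $L$ be as in Lemma~\ref{lem:connect}, with $K\ge4k$, and let $|F|\le K/4$. If a map $\phi$ from $V$ to an abelian group is non-zero on more than $K$ vertices, then $H-F$ has a switch $(P,P')$ with $\phi(P)\ne\phi(P')$ whose paths have at most $L+1$ vertices each.
\end{lemma}

That connectivity and aperiodicity remove divisibility obstructions is an idea of Lang and Sanhueza-Matamala~\cite{LS22,LS}.

A $\beta$-\emph{absorber} is a family of disjoint $\beta$-closable paths. It \emph{absorbs} a set $X$ disjoint from it if its paths can be replaced by disjoint paths with the same respective ends, which together cover exactly $X$ and the original vertices.

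\begin{lemma}[Absorbing lemma]\label{lem:absorb}
For every $\alpha>0$ there are $\beta>0$, $M$ and $K_0$ such that for every $\theta>0$ there is $\mu\in(0,\theta]$ with the following property. Let $H$ satisfy \ref{H1} and \ref{H3} with $K\ge K_0$. Then there are an abelian group $\Gamma$ of order at most $M$, a map $\phi\colon V\to\Gamma$, and a family of disjoint $\beta$-absorbers with at most $\theta n$ vertices in total, such that
\begin{enumerate}[label=\textup{(A.\arabic*)}]
\item\label{A1} the values of $\phi$ generate $\Gamma$, and each of them is taken at least $\alpha n/12$ times;
\item\label{A2} every non-empty $X\subseteq V$ with $|X|\le|\Gamma|$ and $\phi(X)=0$ is absorbed by at least $\mu n$ members of the family.
\end{enumerate}
\end{lemma}

Its proof adapts the lattice-based absorbing method of Han~\cite{Han}, which builds on the lattices of Keevash and Mycroft~\cite{KM} and the reachability of Lo and Markstr\"om~\cite{LM}. Here the lattice is generated by switches, which are extracted from \ref{H3}.

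The next lemma is needed only for the results on links.

\begin{lemma}[Path-cover lemma]\label{lem:cover}
For all $\alpha>0$ and $K'$ there is $K$ such that if all but at most $n^{k-2}/K$ links of $H$ satisfy \ref{L3}, then $H$ satisfies \ref{H3} with $K'$ in place of $K$.
\end{lemma}

\begin{lemma}[Reservoir lemma]\label{lem:res}
Fix $\gamma,\nu\in(0,1)$ and an integer $s$. Consider polynomially many sets $D$, each of density at least $\gamma$ in some $V^j$ with $1\le j\le s$. There is $R\subseteq V$ with $|R|\le2\nu n$ such that, whenever $|X|\le\gamma\nu^sn/(4s)$, each $D$ has a member whose entries are distinct and lie in $R\sm X$.
\end{lemma}

\begin{proof}
Put each vertex in $R$ independently with probability $\nu$. One vertex affects $|D\cap R^j|$ by at most $jn^{j-1}$. By Azuma's inequality~\cite{JLR} and the union bound, with high probability $|R|\le2\nu n$ and $|D\cap R^j|\ge\gamma\nu^sn^j/2$ for every $D$. At most $\gamma\nu^sn^j/4$ sequences meet $X$, and $O(n^{j-1})$ have a repeated entry.
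\end{proof}

\noindent\textsc{Constants.} The integer $k\ge3$ is fixed, and $n$ is large in terms of all constants, including $K$. The hypotheses become weaker as $\alpha$ decreases, so we assume $\alpha\le1/10$. Unless stated otherwise, implicit constants and the word ``bounded'' allow dependence on $k$ and $\alpha$, but not on $K$.

\section{Tuples with positive codegree}

Throughout this section $H$ satisfies \ref{H1}.

\subsection{Counting}

For every end $p$, at least $(\alpha n)^s$ sequences $y\in V^s$ make $py$ a walk, and at least as many make $yp$ a walk. For a vertex $v$, let $E_v$ be the set of ends $p$ such that $pv$ is an ordered edge. Taking an edge through $v$ and replacing its other vertices one at a time shows that $|E_v|\ge(\alpha n)^{k-1}$. In the same way, if $|F|\le\alpha n/2$, then $H-F$ satisfies \ref{H1} with $\alpha/2$ in place of $\alpha$.

Consider a finite system of constraints on variables ranging over $V$. To \emph{clone} a variable $x$ is to add a new variable $x'$ and, for each constraint involving $x$, a copy with $x'$ in place of $x$.

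\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the solutions of a system have density $d$, then after cloning a variable they have density at least $d^2$.
\item For all $\beta>0$ and $j\ge2$ there are $N(\beta,j)$ and $\tau(\beta,j)\in(0,\beta]$ such that, among any $N(\beta,j)$ subsets of $V^s$ of density at least $\beta$, some $j$ have an intersection of density at least $\tau(\beta,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Cauchy--Schwarz inequality. For (ii), take $N=\lceil2j/\beta\rceil$. A point lies in at least $\beta N\ge2j$ of the sets on average, so the points lying in at least $j$ of them have density at least $\beta/2$. Hence $\tau=\beta/\big(2\binom Nj\big)$ works.
\end{proof}

\subsection{The return lemma}\label{sec:return}

An end $p$ need not lie in many short cycles. We show that it does lie in many short closed walks of a fixed shape, in which the repeated appearances of its vertices are well separated.

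A \emph{pattern} is a sequence $B_0,B_1,\dots,B_m$, with $m\ge1$, of words over the alphabet $\{1,\dots,k-1,*\}$, called \emph{blocks}. We require that $B_0=1\,2\cdots(k-1)$, that each block have between $k-1$ and $2k+1$ letters, and that no numeral occur twice in the same block. A \emph{filling} $q$ consists of a vertex for every star, together with sequences $y_0,\dots,y_m\in V^k$. We regard $q$ as an element of $V^s$ for the appropriate $s$.

For an end $p$, let $B_i(p,q)$ be obtained from $B_i$ by replacing each numeral $j$ by the $j$th vertex of $p$, and each star by its vertex in $q$. Let $Q(p)$ be the set of fillings such that
\begin{equation}\label{eq:Q}
y_{i-1}\,B_i(p,q)\,y_i\quad\text{is a walk for all }0\le i\le m,\qquad\text{where }y_{-1}:=y_m .
\end{equation}

\begin{lemma}[Return lemma]\label{lem:return}
There are a pattern, depending only on $k$, and a constant $\kappa=\kappa(\alpha)>0$, such that $Q(p)$ has density at least $\kappa$ for every end $p$.
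\end{lemma}

\begin{proof}
Let $\sigma$ range over the sequences of distinct elements of $[k-1]$, and call $\sigma$ \emph{full} if it contains them all. We define $k$-tuples $t_\sigma$ of numerals and variables. Put $t_\varnothing=(1,\dots,k-1,w)$, with $w$ a variable. For $j\notin\sigma$, obtain $t_{\sigma j}$ from $t_\sigma$ by replacing its $j$th entry, the numeral $j$, by a new variable.

Consider the system stating that every $t_\sigma$ is an ordered edge when the numerals are read as the vertices of $p$. Choosing the variables in order of creation and using \ref{H1}, we see that its solutions have density at least $\alpha^h$, where $h$ is the number of variables. Call a word in the numerals and variables \emph{valid} if any $k$ consecutive letters form a cyclic shift of some $t_\sigma$. Every solution turns a valid word into a walk.

Fix $\sigma$ and $j\in[k-1]\sm\sigma$. Let $\sigma_j^+$ be the full sequence obtained by appending to $\sigma$ its missing indices, in the order in which they occur in $j,j+1,\dots,k-1,1,\dots,j-1$. Let $\sigma_j^-$ be obtained by appending them in the reverse order. Write $x=t_\sigma$, $y=t_{\sigma_j^-}$ and $z=t_{\sigma_j^+}$, and, with brackets denoting entries, put
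\[
B_{\sigma,j}:=y[1]\cdots y[j-1]\ \ x[j]\cdots x[k]\,x[1]\cdots x[j-1]\ \ z[j]\cdots z[k].
\]
The word $y\,B_{\sigma,j}\,z$ is valid. Indeed, start from the window of $k$ letters formed by the entries of $x$. Sliding it to the right replaces the entries of $x$ by those of $z$ in the cyclic order $j,j+1,\dots$, and so runs through cyclic shifts of the tuples indexed by initial segments of $\sigma_j^+$. Sliding it to the left does the same for $\sigma_j^-$. As $y$ and $z$ contain no numerals, no numeral occurs twice in $B_{\sigma,j}$.

Form the digraph on the full sequences with the arcs $\sigma_j^-\to\sigma_j^+$. We claim that for every $\sigma$, the full sequences extending $\sigma$ can all reach each other. This is trivial if $\sigma$ is full, and we use downward induction on its length. Order $J=[k-1]\sm\sigma$ cyclically. By induction, the extensions of $\sigma j$ can all reach each other, for each $j\in J$. If $i$ is the predecessor of $j$ in $J$, then $\sigma_j^-$ extends $\sigma i$ and $\sigma_j^+$ extends $\sigma j$. So these $|J|$ groups are joined in a directed cycle, and the claim follows. In particular the digraph is strongly connected.

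Now take $\sigma=\varnothing$ and $j=1$, with the corresponding $y$ and $z$. The word $y\,B_0\,w\,z$ is valid. A directed path from $\varnothing_1^+$ to $\varnothing_1^-$ has $m\ge1$ arcs, because $k\ge3$, and gives a valid word
\[
z\,B'_1\,y_1\,B'_2\,y_2\cdots B'_m\,y_m,\qquad y_m=y,
\]
in which each $B'_i$ is one of the words $B_{\sigma,j}$ and each $y_i$ consists of $k$ variables. Put $y_0=w\,z[1]\cdots z[k-1]$, $B_1=z[k]\,B'_1$, and $B_i=B'_i$ for $i\ge2$. Then every word $y_{i-1}B_iy_i$ is valid, where $y_{-1}=y_m$. Replacing the variables in the blocks by stars gives the pattern.

Finally, clone each variable often enough that all its occurrences in $B_0y_0\cdots B_my_m$ can be given different clones. By Lemma~\ref{lem:basic}(i), the solutions of the enlarged system have density at least some $\kappa(\alpha)>0$. Each restricts to a member of $Q(p)$.
\end{proof}

From now on the pattern, and with it $m$ and $s$, are fixed.

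\subsection{Closable paths}

If a filling is shared by several ends, then each block can take its vertices from a different one of them, and the repetitions disappear. Write a filling as $q=(q',y_m)$ with $q'\in V^{s-k}$. Given a path $P$ and ends $p_1,\dots,p_m$, called its \emph{spares}, put
\[
P^{q'}:=P\,y_0\,B_1(p_1,q)\,y_1\cdots y_{m-1}\,B_m(p_m,q).
\]
This sequence has no repeated entries if $P$ and the spares are pairwise disjoint and the entries of $q'$ are distinct and avoid them.

\begin{lemma}\label{lem:close}
There are $\gamma>0$ and $C$, depending on $\alpha$, with the following property. Every path contains at most $C$ subpaths, called pieces, and $m$ spares for each piece, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item all pieces and spares are pairwise disjoint, and the pieces cover all but at most $C$ vertices of the path;
\item for each piece $P$, with first end $a$, there is a set of $q'\in V^{s-k}$ of density at least $\gamma$ for which both $P^{q'}$ and $a^{q'}$ are $\gamma$-closable walks. This set depends only on the spares and the ends of $P$.
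\end{enumerate}
\end{lemma}

\begin{proof}
Put $N_0=N(\kappa,m+1)$, $\tau_0=\tau(\kappa,m+1)$ and $\tau_1=\tau(\tau_0,2)$. Split the path into consecutive disjoint ends, leaving out fewer than $k$ vertices. Repeat the following round as long as at least $N_0$ of these ends remain.

Among the first $N_0$ remaining ends, choose $m+1$ whose sets $Q(\cdot)$ have an intersection $Q^*$ of density at least $\tau_0$. Let $a$ be the last of them, and take the others as spares. Let $b$ be the last remaining end for which $Q(b)\cap Q^*$ has density at least $\tau_1$; note that $a$ has this property. The subpath from $a$ to $b$ is a piece. Discard all ends up to and including $b$.

By the choice of $b$, the sets $Q^*$ of different rounds intersect in density less than $\tau_1$. So there are fewer than $N(\tau_0,2)$ rounds. Fewer than $N_0$ ends are left out of the pieces in each round, and fewer than $N_0$ remain after the last. This gives (i).

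If $q\in Q(b)\cap Q^*$, then by \eqref{eq:Q} both $P^{q'}$ and $a^{q'}$ are walks. They have the same ends, and $y_m\in C(P^{q'})$. Averaging over $q'$ gives (ii) with $\gamma=\tau_1/2$.
\end{proof}

\begin{lemma}\label{lem:string}
Every family of $\beta$-closable paths can be partitioned into fewer than $N(\beta,2)$ lists such that $C(X)\cap C(Y)$ has density at least $\tau(\beta,2)$ whenever $X,Y$ are consecutive in a list. For every $g$ in this intersection, $XgY$ is a walk.
\end{lemma}

\begin{proof}
Among the partitions with the stated property for consecutive paths, take one with the fewest lists. The property is symmetric in $X$ and $Y$. If the last members of two lists had it, we could append to the first list the members of the second in reverse order. Hence Lemma~\ref{lem:basic}(ii) bounds the number of lists. The last statement holds because $Xg$ and $gY$ are walks.
\end{proof}

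\section{Connecting lemmas}

For an ordered edge $e=(x_1,\dots,x_k)$ and $j\in[k]$, let $e^{(j)}$ be the end $(x_{j+1},\dots,x_k,x_1,\dots,x_{j-1})$. Ordered edges differing only in position $j$ have the same $e^{(j)}$.

\subsection{Bridges}

Let $U$ be a set of ordered edges and let $\eta>0$. A walk $X$ is \emph{fed} if $yX$ is a walk for at least $\eta n^k$ ordered edges $y\in U$. It is \emph{leaking} if $Xz$ is a walk for at least $\eta n^k$ ordered edges $z\notin U$. A \emph{bridge} is a path on at most $2k+1$ vertices that is both fed and leaking.

\begin{lemma}\label{lem:bridge}
There is $\eta=\eta(\alpha)>0$ with the following property. If $H$ satisfies \ref{H1}, $\E(H)$ is connected, and both $U$ and its complement contain at least $(\alpha n)^k$ ordered edges, then there is a bridge.
\end{lemma}

\begin{proof}
Put $\eta=\min\{\alpha^{2k-1},\kappa/(m+3)\}$, and suppose there is no bridge. Every ordered edge can be followed, and preceded, by at least $(\alpha n)^{k-1}$ ends. By averaging, some end is fed and some end is leaking.

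We claim that an end $p$ that is not leaking is fed. From the at least $(m+3)\eta n^s$ fillings in $Q(p)$, discard the following.
\begin{itemize}
\item Those with a repeated entry or an entry in $p$. There are at most $\eta n^s$ of these.
\item Those with $y_0\notin U$. There are at most $\eta n^s$, since $p$ is not leaking.
\item For each $i\in[m]$, the remaining ones with $y_{i-1}\in U$ and $y_i\notin U$. Once the stars are filled, $B_i(p,q)$ is a path and not a bridge, which leaves at most $\eta n^{2k}$ choices for $(y_{i-1},y_i)$. So there are at most $\eta n^s$ for each $i$.
\end{itemize}
At least $\eta n^s$ fillings survive. In each of them $y_m\in U$ and $y_mp$ is a walk. This proves the claim.

Let $e=(x_1,\dots,x_k)$ be an ordered edge with $(x_1,\dots,x_{k-1})$ fed. As $e$ is not a bridge, $(x_2,\dots,x_k)$ is not leaking, and hence it is fed. Applying this to cyclic shifts, we see that for each ordered edge $e$ either all or none of $e^{(1)},\dots,e^{(k)}$ are fed. Since $\E(H)$ is connected, every end is fed. A leaking end is then a bridge, a contradiction.
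\end{proof}

\subsection{Proof of Lemma~\ref{lem:connect}}

Passing to $H-F$ and halving $\alpha$ and $K$, we may assume $F=\varnothing$. Put $\eta=\eta(\alpha/2)/2$ and $T=\lceil3/\eta\rceil+1$. For $0\le i\le T$, let $U_i$ be the set of ordered edges $z$ disjoint from $a$ with the following property: for every set $X$ of at most $4k(T-i)$ vertices outside $a$ and $z$, some path on at most $4k(i+1)$ vertices starts with $a$, finishes with $z$ and avoids $X$. Then $U_i\subseteq U_{i+1}$.

Let $Z$ be the set of ordered edges $z$ such that $zb$ is a path. The set $U_0$ contains every $z$ for which $az$ is a path, so $|U_0|,|Z|\ge(\alpha n)^k/2$. If $U_i$ meets $Z$ for some $i<T$, then taking $X$ to be the vertex set of $b$ gives the required path, with $L=4kT+k$. It therefore suffices to show, for $i<T$, that
\begin{equation}\label{eq:grow}
U_i\cap Z=\varnothing\quad\text{implies}\quad|U_{i+1}\sm U_i|\ge\eta n^k/3,
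\end{equation}
as this growth cannot occur $T$ times.

Let $N=\lceil8kT/\eta\rceil+1$. Apply Lemma~\ref{lem:bridge} to $U_i$ a total of $N$ times, each time after deleting $a$ and the bridges found earlier. For large $K_0$ this is allowed by \ref{H2}, since $U_i$ and $Z$ each retain at least $(\alpha n/2)^k$ members. We obtain $N$ disjoint bridges that avoid $a$, each fed and leaking in $H$ with the present value of $\eta$.

By averaging, there are at least $\eta n^k/2$ ordered edges $z\notin U_i$ such that $Bz$ is a walk for at least $\eta N/2>4kT$ of these bridges $B$. At least $\eta n^k/3$ of these $z$ avoid $a$ and all the bridges. We show that each such $z$ lies in $U_{i+1}$.

Let $X$ be a set of at most $4k(T-i-1)$ vertices outside $a$ and $z$. Choose a bridge $B$ avoiding $X$ with $Bz$ a walk. Let $X'$ consist of $X$ and the vertices of $B$ and $z$, so that $|X'|\le4k(T-i)$. As $B$ is fed, there is $y\in U_i$ avoiding $X'$ with $yB$ a walk. Take a path from $a$ to $y$ avoiding $X'$, as in the definition of $U_i$, and append $Bz$. This proves \eqref{eq:grow}.\qed

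\subsection{Proof of Lemma~\ref{lem:switch}}

Suppose there is no such switch. Fix an end $a$ outside $F$, and let $H'$ be $H-F$ with the vertices of $a$ deleted. For an end $p$ of $H'$, the paths in $H-F$ from $a$ to $p$ on at most $L+1$ vertices all have the same $\phi$-sum; call it $\pi(p)$.

Let $e=(x_1,\dots,x_k)$ be an ordered edge of $H'$. Lemma~\ref{lem:connect} gives a path on at most $L$ vertices from $a$ to $(x_1,\dots,x_{k-1})$ avoiding $F\cup\{x_k\}$. Appending $x_k$ shows that
\begin{equation}\label{eq:pi}
\pi(x_2,\dots,x_k)=\pi(x_1,\dots,x_{k-1})+\phi(x_k).
\end{equation}
Summing over the cyclic shifts of $e$ gives $\phi(e)=0$. Hence the sequence $(\phi(x_1),\dots,\phi(x_k))$ is the same for adjacent ordered edges, and so for all ordered edges of $H'$. Every vertex of $H'$ comes first in some ordered edge. Thus $\phi$ has a constant value $c$ on $H'$, and $c\neq0$ by assumption.

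Now \eqref{eq:pi} gives $\pi(e^{(j)})=\pi(e^{(k)})+jc$. So $\pi(e^{(k)})$ is the same for adjacent ordered edges, and $\pi$ is constant. This contradicts \eqref{eq:pi}.\qed

\subsection{Reserving connections}

The ends to be connected are known only late in the proof. The next lemma lets us reserve the connections beforehand.

\begin{lemma}\label{lem:hub}
For all $\alpha>0$ and $t$ there are $h$ and $K_0$ with the following property. Let $H$ satisfy \ref{H1} and \ref{H2} with $K\ge K_0$, and let $|F|\le K/4$. Then $H-F$ has a family $\mathcal Y$ of disjoint paths, with at most $h$ vertices in total, such that for all ends $a,b$ of $H$ the set
\[
D(a,b):=\{(y,z)\in V^k\times V^k:\ a\,y\,Y\,z\,b\text{ is a walk for at least $t$ paths }Y\in\mathcal Y\}
\]
has density at least $\alpha^{2k}/2$.
\end{lemma}

\begin{proof}
Choose $p_1,p'_1,\dots,p_N,p'_N\in V^{k-1}$ independently and uniformly. Say that $i$ \emph{serves} a pair $(y,z)$ of ordered edges if $yp_i$ and $p'_iz$ are walks. This has probability at least $\alpha^{2k-2}$. Take $N=N(\alpha,t)$ so large that a given pair is served fewer than $t$ times with probability at most $\alpha^{2k}/8$.

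By Markov's inequality, there is an outcome in which at most $\alpha^{2k}n^{2k}/2$ pairs are served fewer than $t$ times, and all chosen vertices are distinct and outside $F$. For each $i$ such that $p_i$ and $p'_i$ are ends, connect them by Lemma~\ref{lem:connect}, avoiding $F$, the other chosen vertices and the earlier paths. These paths form $\mathcal Y$. The lemma follows, since at least $\alpha^{2k}n^{2k}$ pairs $(y,z)$ make both $ay$ and $zb$ walks.
\end{proof}

\section{The absorbing lemma}

Throughout this section $H$ satisfies \ref{H1} and \ref{H3}, with $K$ large in terms of $\alpha$. We first divide $V$ into boundedly many classes of exchangeable vertices. We then find enough switches to adjust the numbers of vertices covered in these classes. Finally we select the absorbers at random.

\subsection{Exchanging vertices}

For $S=(x_1,\dots,x_{k-1},y_1,\dots,y_k)\in V^{2k-1}$ and a vertex $w$, put
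\[
S[w]:=x_1\cdots x_{k-1}\,w\,y_1\cdots y_k.
\]
Given $\beta_1>0$, a $(u,v)$-\emph{exchanger of length $t$} is a sequence $(S_1,w_1,S_2,\dots,w_{t-1},S_t)\in V^{2kt-1}$ such that, with $w_0=u$ and $w_t=v$, all of $S_i[w_{i-1}]$ and $S_i[w_i]$ are $\beta_1$-closable walks. Replacing each $S_i[w_{i-1}]$ by $S_i[w_i]$ preserves all ends and trades $u$ for $v$.

\begin{lemma}\label{lem:classes}
There are $\beta_1,c_0>0$ and $t_0$, depending on $\alpha$, and a partition of $V$ into classes $V_1,\dots,V_r$ of size at least $\alpha n/12$, with the following property. For any two vertices $u,v$ of the same class there is $t\le t_0$ such that the $(u,v)$-exchangers of length $t$ have density at least $c_0$.
\end{lemma}

\begin{proof}
Let $G$ be the graph on $V$ in which $u$ and $v$ are adjacent if $|E_u\cap E_v|\ge\alpha^kn^{k-1}/2$. For each $v$ we have $\sum_u|E_u\cap E_v|\ge\alpha n|E_v|$, so at least $\alpha n/2$ terms are at least $\alpha|E_v|/2$. Hence $G$ has minimum degree at least $\delta n$, where $\delta=\alpha/3$.

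Let $uv\in E(G)$. The ordered edges $(x_1,\dots,x_k)$ with $(x_1,\dots,x_{k-1})\in E_u\cap E_v$ have density at least $\alpha^{k+1}/2$. Give each variable $x_i$ two clones $y_i$ and $g_i$. The solutions of the resulting system have density at least some $2\beta_1>0$. For each of them, $S=(x_1,\dots,x_{k-1},y_1,\dots,y_k)$ makes $S[u]$ and $S[v]$ walks, and $(g_1,\dots,g_k)\in C(S[u])=C(S[v])$. By averaging, the $(u,v)$-exchangers of length $1$ have density at least $\beta_1$.

Call $u,v$ \emph{close} if, for some bounded $t$, they are joined in $G$ by $\Omega(n^{t-1})$ walks with $t$ edges. It suffices to find classes in which any two vertices are close.

Put $\eps=\delta^3/64$. Starting from the trivial partition, split a part into two sets of size at least $\delta n/2$ whenever this can be done with fewer than $\eps n^2$ edges of $G$ between them. The process ends with parts $W_1,\dots,W_r$, where $r\le2/\delta$, and at most $2\eps n^2/\delta$ edges between different parts. Call a vertex \emph{typical} if it has at least $3\delta n/4$ neighbours in its own part. At most $16\eps n/\delta^2=\delta n/4$ vertices are not typical.

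Let $u,v\in W_i$ be typical. Let $X_0$ be the neighbourhood of $u$ in $W_i$, and obtain $X_{j+1}$ by adding to $X_j$ the vertices of $W_i$ with at least $\eps n/2$ neighbours in $X_j$. As long as $|W_i\sm X_j|\ge\delta n/2$, at least $\eps n^2$ edges join $X_j$ to $W_i\sm X_j$, so at least $\eps n/2$ vertices are added. Thus for $j=\lceil2/\eps\rceil$, the vertex $v$ has at least $\delta n/4$ neighbours in $X_j$. A vertex with linearly many neighbours close to $u$ is itself close to $u$, with worse constants, by the pigeonhole principle on the lengths. Applying this a bounded number of times shows that $u$ and $v$ are close.

Every other vertex has at least $3\delta n/4$ typical neighbours, and so at least $\delta^2n/4$ of them in one part. Move it to that part. In each resulting class any two vertices are close, and each class keeps at least $\delta n/4=\alpha n/12$ typical vertices.
\end{proof}

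\subsection{A lattice of full rank}

Let $\iota\colon V\to\Z^r$ send each vertex of $V_i$ to the $i$th unit vector. The \emph{difference} of a switch $(P,P')$ is $\iota(P')-\iota(P)$. Take $\gamma$ and $C$ from Lemma~\ref{lem:close}, and put
\[
\ell=\lceil100kC/\alpha\rceil,\qquad c=(2\ell+1)^{-12/\alpha}\min\{\alpha/50,\ \gamma/(2s)\}.
\]
Call $d\in\Z^r\cap[-\ell,\ell]^r$ \emph{popular} if, whenever $|A|\le cn$, there is a switch in $H-A$ with difference $d$ whose paths are $\gamma$-closable and have at most $\ell+s+mk$ vertices each. If $d$ is popular, so is $-d$.

\begin{lemma}\label{lem:rank}
The popular vectors span $\mathbb R^r$.
\end{lemma}

\begin{proof}
Otherwise some $f\in\mathbb R^r$ is orthogonal to all of them, and we may assume $f_1=\max_i|f_i|=1$. Write $f(X)=\langle f,\iota(X)\rangle$. For each vector in $\Z^r\cap[-\ell,\ell]^r$ that is not popular, take a set witnessing this, and let $A_0$ be the union of these sets. Then $|A_0|\le\min\{\alpha/50,\gamma/(2s)\}n$.

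Let $A\supseteq A_0$ have at most $\alpha n$ vertices. Cut the paths given by \ref{H3} into paths on exactly $\ell$ vertices, discarding the remainders. We obtain at most $n/\ell$ paths, missing at most $(\ell+1)n/K$ vertices of $H-A$. Apply Lemma~\ref{lem:close} to each. This gives at most $Cn/\ell$ pieces, and loses at most $Cn/\ell$ further vertices.

Let $P$ be a piece with first end $a$. At most $\gamma n^{s-k}/2$ sequences in $V^{s-k}$ meet $A_0$. So we can choose $q'$ as in Lemma~\ref{lem:close}(ii), with distinct entries that avoid $A_0$, $P$ and its spares. Then $(a^{q'},P^{q'})$ is a switch in $H-A_0$, and by the choice of $A_0$ its difference $\iota(P)-\iota(a)$ is popular. Hence $|f(P)|=|f(a)|\le k-1$. Summing over the pieces and the missed vertices, we get
\[
|f(V\sm A)|\le\frac{kCn}{\ell}+\frac{(\ell+1)n}{K}\le\frac{\alpha n}{50}.
\]
Apply this with $A=A_0$ and with $A=A_0\cup A_1$, where $A_1\subseteq V_1\sm A_0$ has $\lceil\alpha n/20\rceil$ vertices. It follows that $|A_1|=f(A_1)\le\alpha n/25$, a contradiction.
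\end{proof}

\subsection{Proof of Lemma~\ref{lem:absorb}}

Put $\beta=\min\{\beta_1,\gamma\}$. Choose linearly independent popular vectors $d_1,\dots,d_r$, and let $\Lambda$ be the lattice they generate. Put $\Gamma=\Z^r/\Lambda$ and $\phi(v)=\iota(v)+\Lambda$. Since $r$ and the $d_i$ are bounded, so is $|\Gamma|$, and \ref{A1} holds.

A \emph{type} is a non-zero vector of $\Lambda$ with non-negative entries summing to at most $|\Gamma|$. There are boundedly many types, and each is a sum of boundedly many of the vectors $\pm d_i$. Fix such a representation for each type $x$. A \emph{bundle} of type $x$ is a family of disjoint switches $(P_j,P'_j)$, as in the definition of popularity, whose differences are the terms of this representation. Let $\xi>0$ be small in terms of $\alpha$ and $\theta$. Popularity allows us to choose greedily $\lfloor\xi n\rfloor$ bundles of each type, all disjoint.

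For a bundle of type $x$, put
\[
I=\bigcup_j V(P_j)\sm V(P'_j),\qquad I'=\bigcup_jV(P'_j)\sm V(P_j),
\]
so that $\iota(I')=\iota(I)+x$. For each $u\in I'$ choose, uniformly at random, first $t\in[t_0]$ and then a sequence $(S_1,w_1,\dots,S_t)\in V^{2kt-1}$. These choices are independent for different vertices and bundles. A bundle with its sequences is a \emph{candidate}. Its \emph{idle form} consists of the paths $P_j$ and, for each $u\in I'$, the sequences $S_i[w_{i-1}]$ with $w_0=u$.

Let $X$ be as in \ref{A2}, so that $\iota(X)$ is a type. For each bundle of this type that avoids $X$, fix a class-preserving bijection $\psi\colon I'\to I\cup X$. Say that the candidate \emph{suits} $X$ if the sequence chosen for each $u\in I'$ is a $(u,\psi(u))$-exchanger, and all chosen entries are distinct and lie outside $X$ and the bundle. In that case its idle form is a $\beta$-absorber that absorbs $X$. Indeed, replace each $P_j$ by $P'_j$ and each $S_i[w_{i-1}]$ by $S_i[w_i]$. The switches gain $I'$ and lose $I$, while the exchangers lose $I'$ and gain $I\cup X$.

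By Lemma~\ref{lem:classes}, each of these at least $\lfloor\xi n\rfloor-|\Gamma|$ candidates suits $X$ with probability at least some $c_1>0$ that does not depend on $\xi$. By Chernoff's inequality~\cite{JLR} and the union bound, with high probability every $X$ is suited by at least $c_1\xi n/2$ candidates. Two given candidates share a vertex with probability $O(1/n)$. So with probability at least $1/2$, only $O(\xi^2n)$ candidates meet another one.

Fix an outcome with both properties. Keep the idle forms of the candidates that suit some set and meet no other candidate. For small $\xi$ they have $O(\xi n)\le\theta n$ vertices, and satisfy \ref{A2} with $\mu=c_1\xi/4\le\theta$.\qed

\section{The path-cover lemma}

Fractional matchings of links are known to yield fractional matchings of the hypergraph; see, for example,~\cite{LS22}. We need one that is spread over many edges, and obtain it from a fixed-point argument. A random walk turns it into a fractional cover by long paths, which we round using Kahn's form of the Frankl--R\"odl--Pippenger theorem.

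\begin{theorem}[\cite{Kahn}]\label{thm:Kahn}
For all $\ell$ and $\eps>0$ there is $\delta>0$ with the following property. Suppose that an $\ell$-graph has a fractional matching of size $w$ in which the edges containing any two given vertices have total weight at most $\delta$. Then it has a matching with at least $(1-\eps)w$ edges.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $|A|\le\alpha n$, $W=V\sm A$ and $N=|W|$. Call $S\in W^{k-2}$ \emph{good} if its entries are distinct and $L_S$ satisfies \ref{L3}. For good $S$, the fractional matching of \ref{L3} has weight at least $N/k$ on the edges inside $W$. Normalise this part to a probability distribution $\omega_S$. Each edge has probability at most $k/(KN)$, and each vertex $v$ is covered with some probability $u_S(v)\le k/N$. If $S$ is not good, put $u_S(v)=2/N$. In both cases $\sum_{v\in W}u_S(v)=2$.

For a probability distribution $\lambda$ on $W$, let the entries of $S$ be independent with law $\lambda$, and put
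\[
\Phi(\lambda)(v)=\frac1{k-2}\Big(\frac kN-\mathbb E\,u_S(v)\Big).
\]
This is again a probability distribution on $W$, and $\Phi$ is continuous. By Brouwer's theorem it has a fixed point $\lambda$. Thus, for every $v\in W$,
\begin{equation}\label{eq:fixed}
(k-2)\lambda(v)+\mathbb E\,u_S(v)=k/N .
\end{equation}
In particular $\lambda(v)\le3/N$, so $S$ is good with probability $1-O(1/K)$.

Draw $S$ conditioned on being good, add a pair drawn from $\omega_S$, and order the resulting edge uniformly at random. The law $\nu$ of this ordered edge is invariant under permutations of the positions, and gives each ordered edge probability $O(n^{1-k}/K)$. By \eqref{eq:fixed}, a given position holds a given vertex with probability at most $(1+\zeta)/N$, where $\zeta=O(1/K)$.

Put $\ell=\lceil K'\rceil+k$, and write $\nu(p)=\sum_z\nu(pz)$ for an end $p$. Choose $(x_{2-k},\dots,x_0)$ with law $\nu(p)$. For $i=1,\dots,\ell$, if $p$ consists of the $k-1$ preceding vertices, let $x_i=z$ with probability $\nu(pz)/\nu(p)$. By the symmetry of $\nu$, any $k$ consecutive vertices have law $\nu$.

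Call $p$ \emph{light} if $\nu(p)<n^{1-k}/\sqrt K$. A given step starts from a light end with probability at most $1/\sqrt K$. A step from any other end chooses each vertex with probability $O(1/\sqrt K)$. Call the outcome \emph{proper} if no step starts from a light end and $x_1,\dots,x_\ell$ are distinct. This has probability $1-O(\ell^2/\sqrt K)$. Moreover, for $1\le i<j\le\ell$ and $u,v\in W$,
\[
\mathbb P(\text{proper},\ x_i=u,\ x_j=v)=O\big(1/(N\sqrt K)\big).
\]

Give each $\ell$-set $Y\subseteq W$ the weight
\[
\frac{N}{(1+\zeta)\ell}\ \mathbb P\big(\text{proper},\ \{x_1,\dots,x_\ell\}=Y\big).
\]
This is a fractional matching in the $\ell$-graph whose edges are the vertex sets of the $\ell$-vertex paths of $H-A$. Its size is $(1-O(\ell^2/\sqrt K))N/\ell$, and its weight on any pair of vertices is $O(\ell/\sqrt K)$. For $K$ large in terms of $K'$, Theorem~\ref{thm:Kahn} yields disjoint $\ell$-vertex paths covering all but at most $n/K'$ vertices of $W$. There are at most $n/\ell\le n/K'$ of them.
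\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $e,e'$ be disjoint ordered edges. It suffices to find a Hamilton path from $e$ to $e'$, because if they are chosen so that $e'e$ is a path, it closes to a Hamilton cycle.

Take $\beta$ and $M$ from Lemma~\ref{lem:absorb}, and $\gamma$ and $C$ from Lemma~\ref{lem:close}; we may assume $\beta\le\gamma$. Put
\[
N=N(\beta,2),\qquad\tau=\tau(\beta,2),\qquad t=2N+M,\qquad\theta=\frac{\min\{\alpha,\tau\}}{2k(k+2)}.
\]
Let $\mu$ be given by Lemma~\ref{lem:absorb}, and let $K$ be large in terms of all these constants. Take $\Gamma$, $\phi$ and the absorbers from that lemma.

\smallskip\noindent\emph{Switches and reserved connections.}
We choose fewer than $|\Gamma|$ disjoint switches $(P_i,P'_i)$, avoiding $e$ and $e'$, such that every element of $\Gamma$ is a sum of some of the values $\phi(P'_i)-\phi(P_i)$. Suppose the set $\Sigma$ of subset sums obtained so far is not all of $\Gamma$. Then $\Gamma_0=\{g:\Sigma+g=\Sigma\}$ is a proper subgroup. By \ref{A1}, Lemma~\ref{lem:switch} applies to $\phi$ modulo $\Gamma_0$. It gives a new switch with value outside $\Gamma_0$, and this enlarges $\Sigma$.

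Next apply Lemma~\ref{lem:hub} with $t$, avoiding $e$, $e'$ and the switches, to obtain $\mathcal Y$. Let $B$ be the set of all vertices of $e$, $e'$, the switches and $\mathcal Y$. Its size is bounded.

\smallskip\noindent\emph{The reservoir.}
Apply Lemma~\ref{lem:res} with $\nu=\mu/10$ to all the sets that can arise in Lemma~\ref{lem:close}(ii), all sets $C(X)\cap C(Y)$ of density at least $\tau$, and all sets $D(a,b)$. Each is determined by boundedly many ends, so there are polynomially many. We obtain $R$ with $|R|\le\mu n/5$. Below we use only $O(n/K)$ vertices of $R$. As $K$ is large, a member of any of these sets can therefore always be found on distinct unused vertices of $R\sm B$.

\smallskip\noindent\emph{Stringing the absorbers.}
Discard the absorbers that meet $R\cup B$. Property \ref{A2} still holds with $\mu/2$ in place of $\mu$. Apply Lemma~\ref{lem:string} to the paths of the remaining absorbers. Join consecutive paths $X,Y$ of each list by a member of $C(X)\cap C(Y)$ on distinct new vertices outside $R\cup B$. This is possible because at most $(k+2)\theta n$ vertices are ever forbidden, and at most $\tau n^k/2$ sequences meet them. We obtain fewer than $N$ paths. Let $A$ consist of their vertices together with $R\cup B$. Then $|A|\le\alpha n$.

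\smallskip\noindent\emph{Covering the rest.}
Apply \ref{H3} to $A$, and then Lemma~\ref{lem:close} to each path obtained. This gives at most $Cn/K$ pieces, covering all but at most $(C+1)n/K$ vertices of $H-A$. Extend each piece $P$ to a $\gamma$-closable path $P^{q'}$, using its spares and the reservoir. By Lemma~\ref{lem:string}, and using the reservoir again, join these into fewer than $N$ paths.

\smallskip\noindent\emph{Connecting.}
Arrange in a sequence the edge $e$, the paths of the last two steps, the paths $P_i$ of the switches, and $e'$. There are at most $t$ gaps. To fill a gap from an end $a$ to an end $b$, choose $(y,z)\in D(a,b)$ from the reservoir, and then an unused $Y\in\mathcal Y$ such that $ayYzb$ is a walk. The result is a single path from $e$ to $e'$.

\smallskip\noindent\emph{Absorbing.}
Replace some of the $P_i$ by $P'_i$ so that the set $X$ of uncovered vertices satisfies $\phi(X)=0$. We have
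\[
|X|\le|R|+|B|+(C+1)n/K\le\mu n/2 .
\]
Any $|\Gamma|$ elements of $\Gamma$ have a non-empty subfamily with sum zero. So $X$ can be partitioned into non-empty sets, each with $\phi$-sum zero and at most $|\Gamma|$ vertices. Assign greedily to each of these sets its own absorber, and perform the replacements. They preserve all ends, and so produce a Hamilton path from $e$ to $e'$.\qed

\subsection{Proofs of Corollaries~\ref{cor:char} and~\ref{cor:dense}}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
If (ii) holds and $|A|\le\alpha n/2$, then $H_n-A$ satisfies \ref{H1}--\ref{H3} with $\alpha/2$ and any fixed $K$, once $n$ is large. So (i) follows from Theorem~\ref{thm:main}.

Assume (i); we prove (ii) with $\alpha/2$. Condition \ref{H3} and the absence of isolated vertices are immediate. Suppose an end $p$ has codegree less than $\alpha n$. Delete all vertices forming an edge with $p$ except one, $z$. The ordered edge $zp$ can then not be continued. But the Hamilton cycle of the remaining $k$-graph has an edge disjoint from $zp$, contradicting Hamilton-connectedness.

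Finally let $|F|\le\alpha n/2$. As $H_n-F$ has a Hamilton cycle, any two of its ordered edges are disjoint from a third. It thus suffices to join disjoint ordered edges $e,e'$ in $\E(H_n-F)$. Delete fewer than $k$ further vertices, outside $e$ and $e'$, to make the order divisible by $k$, and take a Hamilton path from $e$ to $e'$. Order each of its edges by placing the $i$th vertex of the path in position $i$ modulo $k$. This gives a path from $e$ to $e'$ in $\E(H_n-F)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Take an integer $K\ge k$ as in Theorem~\ref{thm:main}. If $\rho$ is small in terms of $d$ and $K$, every set of at least $n/K$ vertices spans more than $Kn^{k-1}$ edges. Within such a set, repeatedly delete the edges through a $(k-1)$-set of positive codegree less than $K$. Some edges remain, and among them a path on $K$ vertices can be found greedily. Hence a maximal family of disjoint $K$-vertex paths in $H-A$ verifies \ref{H3}.
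\end{proof}

\subsection{Proofs of Theorems~\ref{thm:local} and~\ref{thm:links}}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Let $K'$ be the constant of Theorem~\ref{thm:main}, and let $K\ge K'$ be large. Lemma~\ref{lem:cover} gives \ref{H3} with $K'$. It remains to show that $\E(H-F)$ is connected when $|F|\le K'$.

For an end $p$ of $H-F$, all ordered edges $pz$ lie in one component $c(p)$ of $\E(H-F)$. Replacing the first $k-1$ vertices of an ordered edge one at a time, we see that every component equals $c(p)$ for at least $(\alpha n/2)^{k-1}$ ends $p$.

Call a $(k-2)$-set \emph{good} if it avoids $F$ and satisfies \ref{L1} and \ref{L2}. Suppose that ends $p,p'$ of $H-F$ differ only in position $i$, and that their common entries form a good set $S$. As $L_S-F$ is connected and non-bipartite, it has a walk of even length between their $i$th vertices. Following it, and changing positions $i$ and $k$ alternately, shows that $c(p)=c(p')$.

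Now choose $p,p'\in V^{k-1}$ independently and uniformly, and change $p$ into $p'$ one position at a time. Each intermediate sequence is uniform. With probability $1-O(1/K)$, all of them are ends of $H-F$ and the $k-1$ sets of common entries are good, so that $c(p)=c(p')$. If there were two components, we would have $c(p)\ne c(p')$ with probability at least $(\alpha/2)^{2k-2}$. For large $K$ this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Every link has $n-k+2$ vertices, which gives \ref{L1}. If $|F|\le K-1$, then $L_S-F$ is Hamiltonian, and stays so after the deletion of one more vertex. One of these two cycles is odd, so \ref{L2} holds with $K-1$. Removing Hamilton cycles one at a time, we find $j\ge K/2$ edge-disjoint ones. Weight $1/(2j)$ on each of their edges gives \ref{L3}, as $1/k+\alpha<1/2$. Now apply Theorem~\ref{thm:links}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
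Let $K'$ be an integer for which Theorem~\ref{thm:links} holds with $\alpha/2$, and put $K=20K'$. In each case \ref{L1} and \ref{L2} hold with $K'$; in (a), the small independence number rules out bipartiteness. In (b), equal weights give \ref{L3}. In (a) and (c), choose $K'$ matchings in $L_S$, each a maximum matching among the edges not yet used, and give their edges weight $1/K'$.

In (a), the vertices missed by one of these matchings span a subgraph of $L_S$ of maximum degree less than $K'$. So there are at most $K'n/K=n/20$ of them. In (c), we use the fact that a graph of order $N$ and minimum degree $\delta$ has a matching of size $\min\{\delta,\lfloor N/2\rfloor\}$. In both cases each matching has at least $(1/k+\alpha/2)n$ edges, as required.
\end{proof}

\subsection{Cherry-dense hypergraphs}\label{sec:cherry}

We close by recovering the results on cherry-denseness from~\cite{AHL,APS,APS2,GH}. Let $H$ be $(\rho,d)$-cherry-dense, with every vertex in at least $an^{k-1}$ edges. Put $\alpha=\min\{a/2,d/(2k),1/10\}$. Choose $\eps$ small in terms of $\alpha$, and then $\rho$ small in terms of $\eps$ and $d$.

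Repeatedly select a $(k-1)$-set of positive codegree less than $\alpha n$, and delete the edges containing it. Let $\mathcal B$ be the family of selected sets and $H'$ the resulting $k$-graph. At most $\alpha n|\mathcal B|$ edges are deleted, and they include all edges containing a member of $\mathcal B$. Applying \eqref{eq:cherry} with $X_S=\{x:S\cup\{x\}\in\mathcal B\}$ and $Z_S=V$ gives
\[
k(k-1)\alpha n|\mathcal B|\ \ge\ d(k-1)n|\mathcal B|-\rho n^k,
\]
so $|\mathcal B|\le\rho n^{k-1}/d$. Hence $H'$ is $(k\rho,d)$-cherry-dense. Each vertex loses at most $|\mathcal B|+\alpha n^{k-1}<an^{k-1}$ edges, so $H'$ satisfies \ref{H1}.

By \eqref{eq:cherry} for $H'$, all but at most $\eps n^{k-2}$ links of $H'$ have an edge between any two disjoint subsets of $V$ of size at least $\eps n$. Such a link misses fewer than $3\eps n$ vertices and has independence number less than $3\eps n$. Its minimum degree is at least $\alpha n$, so it also stays connected after the deletion of any bounded set. As in Corollary~\ref{cor:examples}(a), it satisfies \ref{L1}--\ref{L3}. By Theorem~\ref{thm:links}, $H'$, and hence $H$, has a tight Hamilton cycle.

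\end{document}
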